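\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\HS}{\mathcal{H}}
\newcommand{\HL}{\mathcal{L}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\closed}{\mathcal{C}}
\newcommand{\Bfrak}{\mathfrak{B}}
\newcommand{\KV}{\mathcal{KV}}
\newcommand{\RTK}{\mathbf{RT}(\mathcal{K}_2)}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Obs}{\mathsf{Obs}}
\newcommand{\Mul}{\mathsf{Mul}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Equ}{\mathsf{Equ}}
\newcommand{\Dim}{\mathsf{Dim}}
\newcommand{\EC}{\mathsf{EC}}
\newcommand{\Lim}{\mathsf{lim}}
\newcommand{\leW}{\leq_{\mathrm{W}}}
\newcommand{\eqW}{\equiv_{\mathrm{W}}}
\newcommand{\scpr}[2]{\langle #1 | #2 \rangle}

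\begin{document}

\title{The Computational Content of the Spectral Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neumann, Pape and Streicher proved that the correspondence between bounded
self-adjoint operators and valuations in the Hilbert lattice is computable,
and conjectured that boundedness is unnecessary. We prove their conjecture
for arbitrary normal operators, and for countable commuting families of them,
given only by their graphs as elements of the Hilbert lattice.

We then determine the Weihrauch degrees of the stronger forms of the Spectral
Theorem. The multiplication operator form, the Hahn--Hellinger decomposition
and the construction of intertwining unitaries are each equivalent to one
limit. The multiplicity function is equivalent to two limits. Finally, we prove
a dichotomy. On a unitary equivalence class the multiplication operator form is
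continuously realizable iff the multiplicity is one almost everywhere on the
non-isolated part of the spectrum. On every other class it is, relative to an
oracle, as hard as in general.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Hilbert, Hellinger, Hahn and von Neumann the Spectral Theorem
has been known in three forms. The first attaches a \emph{projector valued
measure} to a self-adjoint operator $A$. The second exhibits $A$ as a
\emph{multiplication operator} on some $L^2$ space. The third records the
\emph{multiplicities} and thereby classifies $A$ up to unitary equivalence.
We determine how much of each form can be computed in the sense of Type Two
Effectivity \cite{Wei}.

Our starting point is the paper \cite{NPS} of Neumann, Pape and Streicher.
They gave a representation of the Hilbert lattice $\HL$ and treated observables
as continuous maps from the closed subsets of $\RR$ to $\HL$. Their main result
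\cite[Theorem~5.1]{NPS} says that for \emph{bounded} self-adjoint operators
the first form holds in the function realizability topos $\RTK$ and in the
Kleene--Vesley topos $\KV$, i.e.\ it is computable. They conjectured the same
for unbounded operators.

A good deal is known about the first form in other settings. In Bishop's
constructive mathematics it was proved for unbounded self-adjoint operators by
Ye \cite{Ye}. Spitters \cite{Spi} showed that an unbounded normal operator has
a spectral decomposition iff its graph is \emph{located}. Computable functional
calculi for bounded operators are due to Brattka and Dillhage \cite{BD} and to
Eagle and McNicholl \cite{EM}. Colbrook \cite{Col} computes spectral measures
of self-adjoint and unitary operators in one limit, and the number of limits
needed for spectral types is determined in \cite{Col,CC}.

In Theorem~\ref{spec} we prove the conjecture of \cite{NPS} for countable
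commuting families of normal operators. It suffices to know the graphs as
elements of the Hilbert lattice, or else to know a dense sequence in each
graph. Locatedness is then a consequence and need not be assumed. Once it is
established, the passage to the spectral measure is close to \cite{Spi,Ye}.

The main part of the paper concerns the other two forms, whose degrees have to
our knowledge not been determined before. The closest results are the
discontinuity of matrix diagonalization \cite{ZB}, the Eigenvector Theorem of
Pour-El and Richards \cite{PR}, which provides a computable compact operator
with a simple eigenvalue but no computable eigenvector for it, and the
classification of the Radon--Nikodym operator in \cite{HRW}. Writing $\Lim$ for
the limit operation on Baire space, we prove the following in
Theorems~\ref{degrees} and \ref{dichotomy}.
\begin{enumerate}
\item The multiplication operator form and the Hahn--Hellinger decomposition
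are Weihrauch equivalent to $\Lim$. They are computable for operators with
simple spectrum, but have full strength already for compact operators of
multiplicity two.
\item Finding a unitary between two equivalent operators is equivalent to
$\Lim$, already for simple spectrum.
\item The multiplicity function is equivalent to $\Lim\circ\Lim$.
\item On a single unitary equivalence class each problem in (1) and (2) is
either continuously realizable or, relative to an oracle, equivalent to $\Lim$.
The spectrum and the multiplicity function tell exactly which case occurs.
\end{enumerate}
Thus the effective Spectral Theorem of \cite{NPS} extends to all normal
operators, and we know precisely on which classes of operators it can be
strengthened to the multiplication operator form in $\RTK$.

\section{Basic Spectral Theory}

We collect the classical facts which we use, referring to
\cite{BS,Nad,Sam,Sch} for proofs. Throughout, $\HS=\ell^2$ with canonical basis
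$(e_n)$, the scalar product is antilinear in its first argument, and closed
subspaces are identified with their projectors.

\subsection{Observables and Normal Operators}

Let $(X,d)$ be a complete separable metric space. An \emph{observable} on $X$
is a projector valued measure $E$ on the Borel sets of $X$ with $E(X)=1$.
We write
\[ E(f)=\int f\,dE,\qquad \mu_{x,y}(B)=\scpr{x}{E(B)y},\qquad \mu_x=\mu_{x,x}. \]
For bounded Borel $f$ the closure of the range of $E(f)$ is $E(\{f\neq0\})$.
The \emph{spectrum} $\sigma(E)$ is the least closed set $C$ with $E(C)=1$,
and $\sigma'(E)$ is the set of its non-isolated points. The \emph{orbit} of $E$
consists of the observables $V^*E(\cdot)V$ with $V$ unitary.

A closed densely defined operator $N$ is \emph{normal} if $N$ and $N^*$ have
the same domain and $\|Nx\|=\|N^*x\|$ on it. For $1\leq\kappa\leq\omega$ the
equations $N_j=\int z_j\,dE(z)$ define a bijection between observables on
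$\CC^\kappa$ and families $(N_j)_{j<\kappa}$ of normal operators which
\emph{commute}, meaning that their spectral measures do. Self-adjoint operators
correspond to observables on $\RR$.

The graph $\Gamma(N)\subseteq\HS\oplus\HS$ satisfies
\begin{equation}\label{perp}
\Gamma(N)^\perp=\{(-N^*y,y)\mid y\in\operatorname{dom}N^*\}.
\end{equation}
The projector onto $\Gamma(N_j)$ is Stone's \emph{characteristic matrix}
\cite{Sto}
\begin{equation}\label{char}
\begin{pmatrix}R_j&S_j^*\\ S_j&1-R_j\end{pmatrix},\qquad
R_j=E\Bigl(\frac1{1+|z_j|^2}\Bigr),\quad S_j=E\Bigl(\frac{z_j}{1+|z_j|^2}\Bigr).
\end{equation}

\subsection{Cyclic Subspaces and Multiplicity}

The \emph{cyclic subspace} $Z(\xi)$ of $\xi\in\HS$ is the closed span of the
vectors $E(B)\xi$. We write $P_\xi$ for its projector, which commutes with $E$.
The map $f\mapsto E(f)\xi$ is a unitary from $L^2(\mu_\xi)$ onto $Z(\xi)$.
We call $E$ \emph{simple} if $\HS$ is cyclic. An \emph{ordered basis} for $E$ is
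a sequence $(\xi_n)_{n\in\NN}$ of vectors, possibly zero, with
\[ \HS=\bigoplus_n Z(\xi_n)\qquad\text{and}\qquad
   \mu_{\xi_0}\gg\mu_{\xi_1}\gg\cdots. \]
The Hahn--Hellinger Theorem says that ordered bases exist and that the null sets
of each $\mu_{\xi_n}$ depend only on $n$ and the orbit of $E$. The
\emph{multiplicity function} $m:X\to\{1,2,\dots,\infty\}$ is the Borel function,
unique up to $E$-null sets, for which $\mu_{\xi_n}(B)=0$ iff
$E(B\cap\{m>n\})=0$. The subspace $E(B)$ is cyclic iff $m=1$ almost everywhere
on $B$.

\section{Computability in Hilbert Space}

\subsection{Representations}

We use the standard representations of metric spaces, products, subspaces and
function spaces \cite{Wei}. All assertions that something ``can be computed''
are uniform in the given names. A real is \emph{upper semicomputable} from given
data if the rationals above it can be enumerated from them.

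From now on $X$ comes with a dense sequence whose mutual distances are
computable. A closed set in $\closed(X)\cong\Sigma^X$, where $\Sigma$ is
Sierpi\'nski space, is named by a list of basic open balls exhausting its
complement. Bounded continuous functions are always given together with a bound.
A name of $T\in\Bfrak(\HS)\subseteq\HS^\HS$ amounts to the sequence $(Te_n)$ and
a bound for $\|T\|$. A name of $\scpr{z}{\cdot}$ in the dual space
$\HS'\subseteq\CC^\HS$ amounts to the coordinates of $z$ and a bound for $\|z\|$.

For each basic ball with centre $c$ and radius $r$ we have the \emph{hat
function} $\max(0,r-d(c,\cdot))$. Let $\Fc$ be the countable
$\mathbb{Q}[i]$-algebra generated by $1$ and the hat functions. It generates the
Borel sets and hence is dense in $L^1(\mu)$ and $L^2(\mu)$ for every finite
measure $\mu$. Such a measure is named by its integration functional on
continuous functions $X\to[0,1]$. Elements of $L^p(\mu)$ are named by fast
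Cauchy sequences from $\Fc$.

We use two tools repeatedly. If a vector $x$ lies in the closure of a given
sequence $(y_k)$ and the distances $\|x-y_k\|$ are upper semicomputable, then $x$
can be computed \emph{by search}. This applies when we know the numbers
$\scpr{x}{y_k}$ and can upper semicompute $\|x\|$. In particular, adjoints of
unitaries can be computed. The second tool is the \emph{computable Baire
theorem} \cite{Bra}: from a sequence of dense open sets in $\Sigma^\HS$ and a
non-empty open ball one can compute a point belonging to all of them.

\subsection{The Hilbert Lattice and Observables}

As in \cite{NPS}, the Hilbert lattice $\HL$ is the subspace of $\closed(\HS')$
consisting of the linear subspaces. So a name of $L\in\HL$ lets us semidecide
$z\notin L$ from the coordinates of $z$ and a bound for its norm. A
\emph{spanning sequence} for $L$ is a sequence with closed linear span $L$.
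By taking rational linear combinations we may assume that it is dense in $L$.
The equivalence of (1) and (2) below is \cite[Theorem~4.6]{NPS}.

\begin{lem}\label{lattice}
For a closed subspace $L$ with projector $P$ the following data can be computed
from each other:
\begin{enumerate}
\item $L$ as an element of $\HL$;
\item a procedure which upper semicomputes $\|Px\|$ from $x$;
\item a spanning sequence for $L^\perp$.
\end{enumerate}
Moreover, $P\in\Bfrak(\HS)$ is equivalent to spanning sequences for both $L$
and $L^\perp$.
\end{lem}

\begin{proof}
The unit ball $K$ of $\HS'$ is computably compact, being the computable image of
an effectively closed subset of a countable power of the closed unit disc. Given
(1) we can therefore semidecide whether $|\scpr{z}{x}|<q$ for all $z\in K\cap L$,
i.e.\ whether $\|Px\|<q$. This gives (2).

Assume (2). For every rational vector $x_0$ and rational $q>\|Px_0\|$ we search
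for rational vectors $x_1,x_2,\dots$ with $\|Px_n\|<2^{-n}q$ and
$\|x_{n+1}-x_n\|<2^{-n}q$. Any $x_{n+1}$ close enough to $x_n-Px_n$ will do.
The limit lies in $L^\perp$ within distance $2q$ of $x_0$, so these limits are
dense in $L^\perp$. This gives (3).

If $(y_k)$ spans $L^\perp$, then $z\notin L$ iff $\scpr{z}{y_k}\neq0$ for some
$k$. So (3) gives (1).

From $P$ we get the spanning sequences $(Pe_n)$ and $(e_n-Pe_n)$. Conversely,
given $x$ and $\varepsilon$, we search for $u\in L$ and $v\in L^\perp$ with
$\|x-u-v\|<\varepsilon$. Then $\|Px-u\|<\varepsilon$.
\end{proof}

We let $\Obs(X)$ be the set of observables on $X$, each named by its restriction
to closed sets as an element of $\HL^{\closed(X)}$. For $X=\RR$ this is the
object $\Obs$ of \cite{NPS}. The next proposition shows in particular that every
observable has a name.

\begin{prop}\label{calculus}
For an observable $E$ on $X$ the following data can be computed from each other:
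\begin{enumerate}
\item $E$ as an element of $\Obs(X)$;
\item the map $f\mapsto E(f)\in\Bfrak(\HS)$ on bounded continuous functions;
\item the vectors $E(h)e_n$ for all $n$ and all hat functions $h$.
\end{enumerate}
\end{prop}

\begin{proof}
Given (1), the number $\mu_x(C)=\|E(C)x\|^2$ is upper semicomputable from $x$ and
$C\in\closed(X)$ by Lemma~\ref{lattice}. For continuous $f:X\to[0,1]$ so is
\[ \scpr{x}{E(f)x}=\inf_{n\geq1}\frac1n\sum_{k<n}\mu_x(\{f\geq k/n\}). \]
Applying this also to $1-f$ shows that $\scpr{x}{E(f)x}$ is computable. By
linearity and polarization we get $\scpr{y}{E(f)x}$ for all bounded continuous
$f$. Since $\|E(f)x\|^2=\scpr{x}{E(|f|^2)x}$, we obtain $E(f)x$ by search.
This gives (2), and (2) contains (3).

Assume (3), and let $h_i$ be the hat functions of the balls listed in a name of
$C$. Then the vectors $E(h_i)e_n$ span $E(X\setminus C)=E(C)^\perp$, and
Lemma~\ref{lattice} yields $E(C)\in\HL$.
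\end{proof}

\subsection{Weihrauch Degrees}

A \emph{problem} is a multivalued map between represented spaces. We write
$\mathsf{P}\leW\mathsf{Q}$ if from a name of an instance of $\mathsf{P}$ one can
compute an instance of $\mathsf{Q}$ such that from any name of any of its
solutions, together with the original name, one can compute a solution of the
original instance.

We need the following standard facts, see \cite{BGP}. The problem $\Lim$ has no
continuous realizer, even though it maps computable instances to
$\emptyset'$-computable solutions. It is equivalent to finding the suprema of
countably many bounded sequences of reals. It is also equivalent to the problem
$\EC$ of finding the characteristic function of a subset of $\NN$ from an
enumeration. Two consecutive applications of $\Lim$, with any computation in
between, have the strictly larger degree $\Lim\circ\Lim$. This is also the degree
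of deciding, for each of countably many binary sequences, whether it is
eventually zero.

The statement that every instance of a problem has a solution holds in $\RTK$
iff the problem has a continuous realizer, and in $\KV$ iff it has a computable
one \cite{Bau,Oos}. A realizer is continuous iff it is computable relative to
some oracle.

\section{A Spectral Theorem for Unbounded Observables}

For a general closed subspace, a name in $\HL$ and a spanning sequence carry
complementary information. We first show that for the graph of a normal operator
each determines the other.

\begin{lem}\label{adjoint}
If $N$ is normal, then from a spanning sequence for $\Gamma(N)$ one can compute
a spanning sequence for $\Gamma(N^*)$.
\end{lem}

\begin{proof}
Let $(x_k,Nx_k)$ be dense in $\Gamma(N)$. Then $(x_k)$ is dense in $\HS$. We know
$\|N^*x_k\|=\|Nx_k\|$ and $\scpr{N^*x_k}{x_l}=\scpr{x_k}{Nx_l}$, so we obtain
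$N^*x_k$ by search. As $N$ and $N^*$ have the same domain and the same graph norm,
$(x_k,N^*x_k)$ is dense in $\Gamma(N^*)$.
\end{proof}

\begin{thm}\label{spec}
Let $1\leq\kappa\leq\omega$. For a commuting family $(N_j)_{j<\kappa}$ of normal
operators, bounded or not, the following data can be computed from each other:
\begin{enumerate}
\item the graphs $\Gamma(N_j)$ as elements of the Hilbert lattice of $\HS\oplus\HS$;
\item spanning sequences for the graphs;
\item the projectors onto the graphs;
\item the joint spectral measure $E\in\Obs(\CC^\kappa)$.
\end{enumerate}
Hence with each of the presentations {\rm(1)--(3)} the spectral correspondence
is an isomorphism in $\KV$ and in $\RTK$.
\end{thm}

\begin{proof}
By Lemma~\ref{lattice} and \eqref{perp}, (1) is equivalent to spanning sequences
for the $\Gamma(N_j^*)$. By Lemma~\ref{adjoint}, applied to $N_j$ and to $N_j^*$,
this is equivalent to (2). By Lemma~\ref{lattice} again, (1) and (2) together are
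equivalent to (3). From (4) we get (3) by Proposition~\ref{calculus} and
\eqref{char}.

Assume (3), so that we have $R_j$, $S_j$ and $S_j^*$. Given
$C\in\closed(\CC^\kappa)$, we can list cylinders
$O=\{z\mid |z_j-c_j|<r_j\text{ for all }j<k\}$ with rational data and finite $k$
whose union is the complement of $C$. For such a cylinder put
\[ q_j(z)=\frac{r_j^2-|z_j-c_j|^2}{1+|z_j|^2}. \]
Then
\[ E(q_j)=(r_j^2-|c_j|^2+1)R_j+\bar c_jS_j+c_jS_j^*-1 \]
is a self-adjoint operator which we can compute together with a bound.
Approximating $t^+=\max(t,0)$ by polynomials, uniformly on an interval containing
its spectrum, we compute $E(q_j^+)$. The function $q=\prod_{j<k}q_j^+$ is non-zero
exactly on $O$, so the vectors $E(q)e_n$ span $E(O)$. Doing this for all listed
cylinders gives a spanning sequence for $E(C)^\perp$, and thus $E(C)\in\HL$.
\end{proof}

The following special case is the conjecture of \cite{NPS}, together with
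Stone's Theorem on unitary groups.

\begin{cor}\label{selfadj}
For a self-adjoint operator $A$ the following data can be computed from each
other: the graph, in any of the forms {\rm(1)--(3)}; the observable
$E\in\Obs(\RR)$; the group $(t,x)\mapsto e^{itA}x$; and the resolvent
$(1-iA)^{-1}\in\Bfrak(\HS)$. If a bound for $\|A\|$ is given, they are also
equivalent to $A\in\Bfrak(\HS)$.
\end{cor}

\begin{proof}
By Proposition~\ref{calculus} it makes no difference whether $E$ is named in
$\Obs(\RR)$ or in $\Obs(\CC)$, since we can restrict functions to $\RR$ and
compose them with $\Re$. So the graph is equivalent to $E$. From $E$ we get
$e^{itA}$ by the same proposition, and then
$(1-iA)^{-1}x=\int_0^\infty e^{-t}e^{itA}x\,dt$. With $y_n=(1-iA)^{-1}e_n$ the
pairs $(y_n,i(e_n-y_n))$ span $\Gamma(A)$. Finally, if $\|A\|\leq c$, then
$A=E(\max(-c,\min(\cdot,c)))$, and the pairs $(e_n,Ae_n)$ span $\Gamma(A)$.
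\end{proof}

\section{Multiplication Operators and Spectral Multiplicity}

By Theorem~\ref{spec} it does not matter whether we take operators or observables
as input. We use observables, on an arbitrary $X$.

\subsection{Four Problems}

\begin{defi}
A \emph{multiplication representation} of $E$ consists of a complete separable
metric space $Y$, a finite measure $\rho$ on $Y$ and a unitary
$U:\HS\to L^2(\rho)$ with the following property: for some Borel map $a:Y\to X$
and all Borel sets $B$, the operator $UE(B)U^*$ is multiplication by the
characteristic function of $a^{-1}(B)$. It is named by the distances of a dense
sequence in $Y$, by $\rho$ and by the sequence $(Ue_n)$. We consider the problems
\begin{itemize}
\item[$\Mul$:] given $E$, find a multiplication representation;
\item[$\Ord$:] given $E$, find an ordered basis;
\item[$\Equ$:] given $E$ and $F$ in the same orbit, find a unitary $W$ with
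$WE(\cdot)W^*=F$;
\item[$\Dim$:] given $E$, find the projectors $E(\{m>n\})\in\Bfrak(\HS)$ for all $n$.
\end{itemize}
\end{defi}

For $X=\RR$ the condition on $U$ says that $UAU^*$ is multiplication by $a$.
We have made $\Mul$ weak on purpose: $Y$ is arbitrary and no name of $a$ is
required. The next lemma shows that $\Ord$ gives the strongest usual version, so
our bounds will apply to all versions in between.

\begin{lem}\label{mulord}
From $E$ and an ordered basis one can compute a multiplication representation
with $Y=\NN\times X$ and $a$ the second projection. In particular $\Mul\leW\Ord$.
\end{lem}

\begin{proof}
Replace $\xi_n$ by $2^{-n}\xi_n/(1+\|\xi_n\|)$ and let $\rho$ be $\mu_{\xi_n}$ on
$\{n\}\times X$. Let $U$ be the inverse of the unitary
$f\mapsto\sum_nE(f(n,\cdot))\xi_n$. By Proposition~\ref{calculus} we can compute
$\int f\,d\rho$ and $U^*f$ for bounded continuous $f$. Hence we obtain $Ue_n$ by
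search.
\end{proof}

\subsection{Upper Bounds}

The textbook construction of an ordered basis makes infinitely many consecutive
choices, each of them discontinuous. We show that a single preliminary limit
makes all of them computable.

From $E$ we can compute the probability measure $\mu=\sum_n2^{-n-1}\mu_{e_n}$.
When two observables are given, we let $\mu$ be the average of their two
measures. In either case $\mu_{e_n}\leq2^{n+2}\mu$, and every $\mu_{x,y}$ has a
density $[x,y]\in L^1(\mu)$. It is sesquilinear in $x,y$ and satisfies
\[ \|[x,y]\|_1\leq\|x\|\,\|y\|,\qquad |[x,y]|^2\leq[x,x]\,[y,y]\ \text{ a.e.} \]
By the \emph{densities} of $E$ we mean the map $[\cdot,\cdot]:\HS\times\HS\to L^1(\mu)$.
The following lemma is a parallel form of the upper bound in \cite{HRW}.

\begin{lem}\label{dens}
The densities of one or two given observables can be computed with one
application of $\Lim$.
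\end{lem}

\begin{proof}
The function $g=[e_k,e_l]$ is bounded and so lies in $L^2(\mu)$. For $f\in\Fc$ we
can compute $\scpr{f}{g}=\scpr{e_k}{E(\bar f)e_l}$ and $\|f\|_2$. Since
\[ \|g\|_2^2=\sup_{f\in\Fc}\bigl(2\Re\scpr{f}{g}-\|f\|_2^2\bigr), \]
one application of $\Lim$ yields all these norms. By search we obtain all
$[e_k,e_l]$ in $L^2(\mu)$, hence in $L^1(\mu)$. The estimate for $\|[x,y]\|_1$
extends this effectively to all $x,y$.
\end{proof}

Put $\delta(\xi,x)=\mu_x(\{[\xi,\xi]=0\})$. This number vanishes iff
$\mu_x\ll\mu_\xi$.

\begin{lem}\label{cyc}
Suppose that $E$, its densities and vectors $\xi,x$ are given. Then
$\delta(\xi,x)$ is upper semicomputable. If $\delta(\xi,x)=0$, then $P_\xi x$ can
be computed.
\end{lem}

\begin{proof}
Let $a=[\xi,\xi]$, $b=[\xi,x]$ and $c=[x,x]$. Under the identification of $Z(\xi)$
with $L^2(a\mu)$ the vector $P_\xi x$ is the function $b/a$. Hence
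$\|P_\xi x\|^2=\int_{a>0}|b|^2/a\,d\mu$. We claim that
\[ \delta(\xi,x)=\inf_{\varepsilon>0}\int\frac{\varepsilon c}{a+\varepsilon}\,d\mu,
\qquad
\|P_\xi x\|^2+\delta(\xi,x)
 =\inf_{\varepsilon>0}\int\frac{|b|^2+\varepsilon c}{a+\varepsilon}\,d\mu. \]
Indeed, since $|b|^2\leq ac$, both integrands lie between $0$ and $c$, and both
equal $c$ where $a=0$. Where $a>0$ they decrease to $0$ and to $|b|^2/a$,
respectively, as $\varepsilon\downarrow0$. By Lemma~\ref{integral} the integrals
can be computed for rational $\varepsilon$. Thus $\delta(\xi,x)$ is upper
semicomputable, and if it vanishes so is $\|P_\xi x\|$. The vectors $E(f)\xi$ with
$f\in\Fc$ are dense in $Z(\xi)$, and $\scpr{P_\xi x}{E(f)\xi}=\scpr{x}{E(f)\xi}$.
So we obtain $P_\xi x$ by search.
\end{proof}

It is classical that vectors of maximal spectral type are generic, cf.\
\cite{MM}. Lemma~\ref{cyc} makes this effective.

\begin{prop}\label{ord}
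From $E$ and its densities one can compute an ordered basis.
\end{prop}

\begin{proof}
We first note that for all $u,v\in\HS$ we have $\delta(u+tv,v)=0$ for all but
countably many $t\in\RR$. To see this let $B_t=\{[u+tv,u+tv]=0\}$. For $t\neq t'$
the projector $E(B_t\cap B_{t'})$ annihilates $u+tv$ and $u+t'v$, hence $v$. So
the $B_t$ are pairwise disjoint up to $\mu_v$-null sets, and only countably many
have positive measure.

Fix a computable $\pi:\NN\to\NN$ which takes every value infinitely often. We
recursively compute vectors $\xi_n$ and projectors $Q_n$ commuting with $E$,
starting from $Q_0=1$. Given $Q_n$, the sets
\[ \{z\in\HS\mid\delta(Q_nz,Q_ne_j)<2^{-k}\}\qquad(j,k\in\NN) \]
can be computed in $\Sigma^\HS$ by Lemma~\ref{cyc}. They are dense by the first
paragraph, applied to the vectors $z+te_j$. By the Baire theorem we compute a
point $z_n$ in all of them with $\|z_n-e_{\pi(n)}\|<2^{-n}$, and put $\xi_n=Q_nz_n$.

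If $\mu_{\xi_n}(B)=0$, then $E(B)Q_ne_j=0$ for all $j$. Hence
$\mu_x\ll\mu_{\xi_n}$ for every $x$ in the range of $Q_n$. By Lemma~\ref{cyc} we
can therefore compute $P_{\xi_n}=P_{\xi_n}Q_n$ and the projector
$Q_{n+1}=Q_n-P_{\xi_n}$.

The spaces $Z(\xi_n)$ are pairwise orthogonal. We have
$\mu_{\xi_{n+1}}\ll\mu_{\xi_n}$ since $\xi_{n+1}$ lies in the range of $Q_n$.
Finally $Q_{n+1}z_n=0$, so $\|Q_{n+1}e_{\pi(n)}\|<2^{-n}$. Thus the decreasing
sequence $(Q_n)$ tends strongly to $0$, and the $Z(\xi_n)$ span $\HS$.
\end{proof}

\begin{prop}\label{upper}
We have $\Ord\leW\Lim$, $\Equ\leW\Lim$ and $\Dim\leW\Lim\circ\Lim$.
\end{prop}

\begin{proof}
The first claim follows from Lemma~\ref{dens} and Proposition~\ref{ord}.

For the second, one application of $\Lim$ gives the densities of $E$ and $F$ with
respect to a common $\mu$, and hence ordered bases $(\xi_n)$ for $E$ and $(\eta_n)$
for $F$. Let $a_n$ be the density of the $E$-measure of $\xi_n$, and $b_n$ that of
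the $F$-measure of $\eta_n$. By the Hahn--Hellinger Theorem they vanish on the same
set, up to $\mu$-null sets. Let $g_n=\sqrt{a_n/b_n}$ off this set and $g_n=0$ on
it. Then $\eta_n'=F(g_n)\eta_n$ generates the same cyclic subspace as $\eta_n$ and
has $F$-measure $a_n\mu$. For $f\in\Fc$ the number
\[ \|\eta'_n-F(f)\eta_n\|^2=\int\bigl|\sqrt{a_n}-f\sqrt{b_n}\bigr|^2\,d\mu \]
can be computed by Lemma~\ref{integral}, so we get $\eta'_n$ by search. The rule
$E(f)\xi_n\mapsto F(f)\eta'_n$ defines a unitary $W$ with $WE(\cdot)W^*=F$. We know
it on a spanning sequence and can therefore compute it.

For the third claim, $\{m>n\}$ agrees with $\{[\xi_n,\xi_n]>0\}$ up to an $E$-null
set. So $\|E(\{m>n\})x\|^2=\|x\|^2-\delta(\xi_n,x)$. By Lemma~\ref{cyc} a second
application of $\Lim$ yields these numbers for all $n$ and all rational $x$.
Polarization gives the matrix entries of the projectors, and search gives their
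columns.
\end{proof}

\subsection{Computable Cases}

From a projector and its dimension, finite or infinite, one can compute an
orthonormal basis of its range. Indeed, if $Q\neq0$ projects onto the part not
yet spanned at step $n$, we add $Qz/\|Qz\|$ for some $z$ with $Qz\neq0$ and
$\|z-e_{\pi(n)}\|<2^{-n}$, where $\pi$ is as above.

\begin{prop}\label{easy}
Suppose we are given $E$, a set $I\subseteq\NN$ by its characteristic function,
and projectors $P_i=E(\{\lambda_i\})$ with their dimensions $m_i\geq1$, where the
$\lambda_i$ for $i\in I$ are distinct. Let $L=\bigvee_iP_i$ and suppose that
$L^\perp$ is cyclic. Then one can compute an ordered basis. In particular,
taking $I=\emptyset$, $\Ord$ is computable on simple observables.
\end{prop}

\begin{proof}
Consider the sets
\[ \{\xi\mid P_i\xi\neq0\}\quad(i\in I),\qquad
   \{\xi\mid\operatorname{dist}(e_j,Z(\xi)+L)<2^{-k}\}\quad(j,k\in\NN). \]
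They can be computed in $\Sigma^\HS$, because the vectors $E(f)\xi$ with $f\in\Fc$
and the $P_ie_n$ form a spanning sequence for the closure of $Z(\xi)+L$. This
closure is $Z(\xi')\oplus L$, where $\xi'$ is the component of $\xi$ in $L^\perp$.
When $L^\perp$ is identified with an $L^2$ space over $X$, its cyclic vectors are
the almost everywhere non-zero functions, which are dense. So all the above sets
are dense, and we can compute a point $\xi_0$ in their intersection. Then
\[ Z(\xi_0)=L^\perp\oplus\bigoplus_{i\in I}\CC P_i\xi_0 . \]
For each $i$ we compute an orthonormal basis $(b_{i,n})_{1\leq n<m_i}$ of the
orthocomplement of $P_i\xi_0$ in $P_i$. With $\xi_n=\sum_{i:m_i>n}2^{-i}b_{i,n}$
for $n\geq1$ we obtain an ordered basis.
\end{proof}

\subsection{Lower Bounds}

We have to extract information from \emph{every} multiplication representation,
although these are far from unique. Non-computable eigenvectors are not enough,
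in view of Proposition~\ref{easy}. We use instead that $L^2$ spaces carry
non-linear pointwise operations.

Let $\Phi(\alpha,\beta)$ be the point nearest to $\alpha$ in the disc
$\{z\in\CC\mid|z|\leq|\beta|\}$. Then $\Phi$ is computable, is $1$-Lipschitz in each
argument, and satisfies $\Phi(c\alpha,c\beta)=c\,\Phi(\alpha,\beta)$ for all
$c\in\CC$. The vectors
\[ u=\tfrac13(1,2,2),\qquad v=\tfrac13(2,1,-2),\qquad w=\tfrac13(2,-2,1) \]
are orthonormal, and
\begin{equation}\label{ninth}
\bigl(\Phi(u_i,v_i)\bigr)_{i=1,2,3}=\tfrac13(1,1,2),\qquad
\sum_iw_i\Phi(u_i,v_i)=\tfrac29 .
\end{equation}
So $\Phi$ leads out of the plane spanned by $u$ and $v$. We will place copies of
this configuration far out in $\HS$ by means of small rotations, a technique in
the spirit of the Eigenvector Theorem of \cite{PR}.

\begin{defi}
A \emph{ladder} for an observable $D$ consists of a Borel set $C$, unit vectors
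$\zeta_1,\zeta_2\in D(C)$ with $\mu_{\zeta_1}=\mu_{\zeta_2}$ and
$\mu_{\zeta_1,\zeta_2}=0$, and for each $s\in\NN$ the following:
\begin{enumerate}
\item finitely many disjoint Borel sets $C_{s,j}\subseteq C$ of positive
$\mu_{\zeta_1}$-measure whose union has measure $1$;
\item Borel sets $O_{s,j,i}$ for $i=1,2,3$ such that
$T_{s,j}=C_{s,j}\cup\bigcup_iO_{s,j,i}$ has diameter at most $2^{-s}$;
\item vectors $g_{s,j,i}\in D(O_{s,j,i})$ of norm $\|D(C_{s,j})\zeta_1\|$.
\end{enumerate}
The sets $O_{s,j,i}$, for all $s,j,i$, have to be pairwise disjoint and disjoint
from $C$. A \emph{half ladder} is defined in the same way without $\zeta_2$.
\end{defi}

For $\ell\in\{1,2,\dots,\infty\}$ let $A_\ell$ be a diagonal operator whose
eigenvalues are $0$ and $2^{-k}$ for $k\in\NN$, each of multiplicity $\ell$,
arranged in a decidable way. Let $D_\ell$ be its observable. For finite $\ell$
the operator $A_\ell$ is compact.

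\begin{lem}\label{ladder}
If $D(\sigma'(D)\cap\{m\geq2\})\neq0$, then $D$ has a ladder. If
$D(\sigma'(D))\neq0$, then $D$ has a half ladder.
\end{lem}

\begin{proof}
Let $B$ be $\sigma'(D)\cap\{m\geq2\}$ or $\sigma'(D)$, respectively, and write
$\sigma=\sigma(D)$. We first find a compact $C\subseteq B$ with $D(C)\neq0$ which
lies in the closure of $\sigma\setminus C$. If $D(\{\lambda\})\neq0$ for some
$\lambda\in B$, we take $C=\{\lambda\}$, since $\lambda$ is not isolated in
$\sigma$. Otherwise let $S$ be a countable dense subset of $\sigma$. Then
$D(B\setminus S)\neq0$, and by inner regularity $B\setminus S$ has a compact subset
$C$ with $D(C)\neq0$.

For a half ladder let $\zeta_1$ be any unit vector in $D(C)$. For a ladder take an
ordered basis $(\xi_n)$, let $\zeta_2$ be the normalization of $D(C)\xi_1\neq0$, and
put $\zeta_1=D\bigl(\sqrt{d\mu_{\zeta_2}/d\mu_{\xi_0}}\,\bigr)\xi_0$.

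For each $s$ partition $C$ into finitely many Borel sets of diameter at most
$2^{-s-1}$, and let the $C_{s,j}$ be those of positive $\mu_{\zeta_1}$-measure.
We choose the $O_{s,j,i}$ one at a time as closed balls of positive radius with
centres in $\sigma$. Each is to lie within distance $2^{-s-2}$ of $C_{s,j}$ and to
avoid $C$ and the finitely many earlier balls. This is possible because a point of
$C_{s,j}$ has a neighbourhood missing the earlier balls and is a limit of points of
$\sigma\setminus C$. As the centres lie in $\sigma$, we have $D(O_{s,j,i})\neq0$ and
can choose the vectors $g_{s,j,i}$.
\end{proof}

\begin{prop}\label{lower}
If $D$ has a ladder, then relative to an oracle $\Lim$ reduces to $\Mul$ restricted
to the orbit of $D$. If $D$ has a half ladder, the same holds for $\Equ$. No oracle
is needed for $\Mul$ if $D=D_\ell$ with $\ell\geq2$, nor for $\Equ$ if $D=D_\ell$ with
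$\ell\geq1$.
\end{prop}

\begin{proof}
We treat both cases together, ignoring everything that involves $\zeta_2$ in the
case of a half ladder. Put $O_{s,i}=\bigcup_jO_{s,j,i}$ and $g_{s,i}=\sum_jg_{s,j,i}$.
The $g_{s,i}\in D(O_{s,i})$ are orthonormal. Let
\[ x_s=\sum_iu_ig_{s,i},\qquad y_s=\sum_iv_ig_{s,i},\qquad z_s=\sum_iw_ig_{s,i}, \]
and let $Q_t=D\bigl(\bigcup_{s\geq t}\bigcup_iO_{s,i}\bigr)$. The $Q_t$ decrease
strongly to $0$.

\smallskip\noindent\emph{The rotations.}
For fixed $s$ and varying $j$ consider the pairs of vectors
\[ \Bigl(D(C_{s,j})\zeta_1,\ \sum_iu_ig_{s,j,i}\Bigr)\qquad\text{and}\qquad
   \Bigl(D(C_{s,j})\zeta_2,\ \sum_iv_ig_{s,j,i}\Bigr). \]
All these vectors are mutually orthogonal, and the two in each pair have equal
norm. Let $G_s(\theta)$ be the unitary which in the plane of each pair rotates the
first vector towards the second by the angle $\theta\geq0$, and which is the identity
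on the orthocomplement of these planes. Then $\|G_s(\theta)-1\|\leq\theta$ and
\[ G_s(\theta)\zeta_1=\cos\theta\,\zeta_1+\sin\theta\,x_s,\qquad
   G_s(\theta)\zeta_2=\cos\theta\,\zeta_2+\sin\theta\,y_s. \]
Moreover, $G_s(\theta)$ fixes $z_s$ and all $g_{t,i}$ with $t\neq s$.

The planes belonging to $j$ lie in $D(T_{s,j})$. Hence $G_s(\theta)$ commutes with
$D(h')$ whenever the bounded Borel function $h'$ is constant on each $T_{s,j}$. Every
bounded $1$-Lipschitz function $h$ is uniformly within $2^{-s}$ of such an $h'$.
Therefore
\begin{equation}\label{small}
\|G_s(\theta)^*D(h)G_s(\theta)-D(h)\|\leq2^{1-s}.
\end{equation}

As oracle we take names of $D$, of $\zeta_1,\zeta_2$, of the $Q_t$ and of the
$G_s(2^{-n-2})$. For $D=D_\ell$ we can choose $C=C_{s,0}=\{0\}$ and
$O_{s,0,i}=\{2^{-3s-i}\}$, with canonical basis vectors as $\zeta_1$, $\zeta_2$ and
$g_{s,0,i}$. Then this oracle is computable.

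\smallskip\noindent\emph{The instance.}
We reduce $\EC$. Let an enumeration of $M\subseteq\NN$ be given. We may assume that
at most one number is enumerated at each stage, and none twice. Put
$\theta_s=2^{-n-2}$ if $n$ is enumerated at stage $s$, and $\theta_s=0$ if nothing
is. Then $\sum_s\theta_s\leq\frac12$, so
$V_s=G_{s-1}(\theta_{s-1})\cdots G_0(\theta_0)$ converges in norm to a unitary $V$.
Let $E=V^*D(\cdot)V$. We do not compute $V$. But by \eqref{small}, for each hat
function $h$,
\[ \|E(h)-V_s^*D(h)V_s\|\leq2^{2-s}. \]
So we can compute $E\in\Obs(X)$ by Proposition~\ref{calculus}.

The properties of the rotations give $Vz_s=z_s$ and
\begin{equation}\label{expand}
V\zeta_1=\gamma\zeta_1+\sum_s\gamma_sx_s,\qquad
V\zeta_2=\gamma\zeta_2+\sum_s\gamma_sy_s,
\end{equation}
where $\gamma=\prod_s\cos\theta_s$ and
$\gamma_s=\sin\theta_s\prod_{t<s}\cos\theta_t\geq\theta_s/2$.

It now suffices to compute from any solution a vector $b$ such that
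\begin{equation}\label{tail}
\|Q_tb\|\geq\tfrac29\gamma_s\qquad\text{whenever }s\geq t.
\end{equation}
For then, given $n$, we search for a $t$ with $\|Q_tb\|<2^{-n-6}$. If $n$ were
enumerated at a stage $s\geq t$, we would have
$\|Q_tb\|\geq\frac19\,2^{-n-2}>2^{-n-6}$. So $n\in M$ iff $n$ is enumerated before
stage $t$, which we can decide.

\smallskip\noindent\emph{Solutions of $\Equ$.}
Let $WE(\cdot)W^*=D$ and put $b=W\zeta_1$. Then $W^*Q_tW=V^*Q_tV$, so
$\|Q_tb\|=\|Q_tV\zeta_1\|\geq\gamma_s$ for $s\geq t$ by \eqref{expand}.

\smallskip\noindent\emph{Solutions of $\Mul$.}
Let $(Y,\rho,U)$ be a multiplication representation of $E$, witnessed by $a$. By
Lemma~\ref{pointwise} we can compute
\[ b=U^*\Phi(U\zeta_1,U\zeta_2), \]
where $\Phi$ is applied pointwise. The unitary $UV^*$ is a multiplication
representation of $D$, with the same $a$. Fix $s$ and put $f_i=UV^*g_{s,i}$. These
functions have norm $1$ and vanish outside the disjoint sets $Y_i=a^{-1}(O_{s,i})$.
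We have $Uz_s=UV^*z_s=\sum_iw_if_i$. By \eqref{expand},
$D(O_{s,i})V\zeta_1=\gamma_su_ig_{s,i}$ and $D(O_{s,i})V\zeta_2=\gamma_sv_ig_{s,i}$.
Thus almost everywhere on $Y_i$ we have $U\zeta_1=\gamma_su_if_i$ and
$U\zeta_2=\gamma_sv_if_i$, and hence $Ub=\gamma_s\Phi(u_i,v_i)f_i$. Using
\eqref{ninth} we conclude that
\[ \scpr{z_s}{b}=\scpr{Uz_s}{Ub}=\gamma_s\sum_iw_i\Phi(u_i,v_i)=\tfrac29\gamma_s. \]
Since $z_s$ is a unit vector in $Q_t$ for $s\geq t$, this proves \eqref{tail}.
\end{proof}

\begin{prop}\label{lowerdim}
For $X=\RR$ we have $\Lim\circ\Lim\leW\Dim$, even on diagonal operators
$0\leq A\leq1$ of multiplicity at most two.
\end{prop}

\begin{proof}
Let binary sequences $p_0,p_1,\dots$ be given. Call $k$ \emph{correct} for $n$ if it
is the least number such that $p_n(s)=0$ for all $s\geq k$. Incorrectness is
semidecidable. Fix a computable injective pairing with $\langle k,s\rangle\geq s$.
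Put $\beta_{n,k}=2^{-\langle k,s\rangle-1}$ if $k$ is first seen to be incorrect for
$n$ at step $s$, and $\beta_{n,k}=0$ if $k$ is correct. These reals can be computed
from the $p_n$.

Index the canonical basis as $f_n$ and $f_{n,k}$ for $n,k\in\NN$, and define
\[ Af_n=2^{-n-1}f_n,\qquad Af_{n,k}=2^{-n-1}(1+\beta_{n,k})f_{n,k}. \]
The eigenvalue $2^{-n-1}$ is double if $p_n$ is eventually zero, and simple
otherwise. All other eigenvalues are simple. So $\|E(\{m>1\})f_n\|$ is $1$ or $0$
according to whether $p_n$ is eventually zero.
\end{proof}

\subsection{The Classification}

We can now assemble the main results.

\begin{thm}\label{degrees}
For self-adjoint operators, and likewise for countable commuting families of normal
operators,
\[ \Mul\eqW\Ord\eqW\Equ\eqW\Lim\qquad\text{and}\qquad\Dim\eqW\Lim\circ\Lim. \]
The upper bounds hold for observables on any $X$. The problems $\Mul$ and $\Ord$ are
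computable on simple observables, but equivalent to $\Lim$ on the orbit of $A_\ell$
for each $\ell\geq2$. The problem $\Equ$ is equivalent to $\Lim$ on the orbit of
$A_\ell$ for each $\ell\geq1$.
\end{thm}

\begin{proof}
The upper bounds are Lemma~\ref{mulord} and Propositions~\ref{upper} and \ref{easy}.
The lower bounds for self-adjoint operators are Propositions~\ref{lower} and
\ref{lowerdim}. They pass to families by considering $(A,0,0,\dots)$.
\end{proof}

\begin{cor}
Every computable normal operator has a multiplication representation and an ordered
basis which are computable from the halting problem. There is a computable compact
positive operator, all of whose eigenvalues are double, such that every name of
every multiplication representation of it computes the halting problem.
\end{cor}

\begin{proof}
The first claim follows from the upper bounds. For the second, apply the reduction
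of Proposition~\ref{lower} for $D_2$ to a computable enumeration of the halting
problem, and use Corollary~\ref{selfadj}.
\end{proof}

\begin{thm}\label{dichotomy}
Let $D$ be any observable on $X$, with multiplicity function $m$, and restrict all
problems to the orbit of $D$.
\begin{enumerate}
\item If $m=1$ almost everywhere on $\sigma'(D)$, then $\Mul$ and $\Ord$ have
continuous realizers. Otherwise both are equivalent to $\Lim$ relative to an oracle.
\item If $D(\sigma'(D))=0$, then $\Equ$ has a continuous realizer. Otherwise it is
equivalent to $\Lim$ relative to an oracle.
\end{enumerate}
In particular, the statement that every observable in the orbit of $D$ has a
multiplication representation holds in $\RTK$ iff $m=1$ almost everywhere on
$\sigma'(D)$.
\end{thm}

\begin{proof}
The assertions beginning with ``otherwise'' follow from Lemmas~\ref{mulord} and
\ref{ladder} and Propositions~\ref{upper} and \ref{lower}.

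For the remaining assertions let $(\lambda_i)_{i\in I}$ list the isolated points of
$\sigma(D)$, where $I\subseteq\NN$. As oracle we take $I$, the dimensions of the
$D(\{\lambda_i\})$, and names of continuous functions $f_i:X\to[0,1]$ which agree on
$\sigma(D)$ with the characteristic functions of the $\{\lambda_i\}$. For $E$ in the
orbit of $D$ we can then compute $P_i=E(\{\lambda_i\})=E(f_i)$. The orthocomplement
of $\bigvee_iP_i$ is $E(\sigma'(D))$. In case (1) it is cyclic, so
Proposition~\ref{easy} and Lemma~\ref{mulord} apply. In case (2) it is zero. We then
compute orthonormal bases of all $E(\{\lambda_i\})$ and $F(\{\lambda_i\})$ and let $W$
map the former to the latter.
\end{proof}

For example, the multiplication operator form is continuously realizable on the
orbit of every self-adjoint operator with compact resolvent. It is not continuously
realizable on the orbit of $-d^2/dx^2$ on the real line, which has multiplicity two.

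\section{Conclusion and Future Work}

The effective Spectral Theorem of \cite{NPS} needs neither boundedness nor
self-adjointness, and the graph as an element of the Hilbert lattice is sufficient
input. The stronger forms separate. Multiplication representations, ordered bases
and intertwining unitaries cost exactly one limit, and the multiplicity function
costs exactly two. For multiplication representations the only obstruction on an
orbit is multiplicity at non-isolated points of the spectrum.

Theorem~\ref{dichotomy} speaks about whole orbits and allows an oracle. We have not
characterized the individual computable operators which have a computable
multiplication representation. It would also be interesting to carry out a similar
analysis for direct integral decompositions of non-commutative operator algebras.

\appendix
\section{Some Facts about Integration}

In both lemmas $\mu$ is a given finite measure on a given separable metric space.

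\begin{lem}\label{pointwise}
From $f,g\in L^2(\mu)$ one can compute $\Phi(f,g)\in L^2(\mu)$.
\end{lem}

\begin{proof}
Since $\|\Phi(f,g)-\Phi(f',g')\|_2\leq\|f-f'\|_2+\|g-g'\|_2$, we may assume that
$f,g\in\Fc$. Then $\Phi(f,g)$ is a continuous function with a known bound. Its
$L^2$-distances from the elements of $\Fc$ can be computed, and we conclude by search.
\end{proof}

\begin{lem}\label{integral}
Suppose we are given $g\in L^1(\mu)^k$, a continuous $\psi:\CC^k\to\RR$ and $c\in\NN$
with $|\psi(g)|\leq c(1+|g|)$ almost everywhere. Then $\int\psi(g)\,d\mu$ can be
computed.
\end{lem}

\begin{proof}
If $\psi$ is Lipschitz with a known constant, we approximate $g$ by tuples from $\Fc$
and integrate the resulting bounded continuous functions.

In general, truncating $\psi$ at $\pm c(1+|z|)$ does not change $\psi(g)$, so we may
assume $|\psi(z)|\leq c(1+|z|)$ everywhere. For $n>c$ put
\[ \psi_n(z)=\inf_{z'}\bigl(\psi(z')+n|z-z'|\bigr). \]
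The infimum may be restricted to the compact ball $|z-z'|\leq2c(1+|z|)+1$, so
$\psi_n$ can be computed. It is $n$-Lipschitz, satisfies
$-c(1+|z|)\leq\psi_n(z)\leq\psi(z)$, and increases pointwise to $\psi$. By dominated
convergence $\int\psi(g)\,d\mu=\sup_n\int\psi_n(g)\,d\mu$, so we can approximate the
integral from below. The same argument for $-\psi$ approximates it from above.
\end{proof}

\end{document}
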